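\documentclass[a4paper, 11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage[top=20truemm, bottom=20truemm,
left=25truemm, right=25truemm]{geometry}

\renewcommand{\d}{\text{d}}
\renewcommand{\i}{\text{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Tr}{Tr}
\allowdisplaybreaks[1]

\title{An algebraically special extension of the Kodama state\\
  in covariant unimodular gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
  We construct a two-parameter family of solutions of the constraints
  of covariant unimodular gravity in the connection representation.
  The family is generated by a polynomial action for the self-dual
  connection and a few auxiliary fields.
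  Its labels are the cosmological constant, which may vanish, and a
  mass.
  We prove that it solves the Hamilton-Jacobi equations exactly for
  every real Barbero-Immirzi parameter, with the spatial curvature
  kept as a function of the triad.
  The only real spacetimes described by the Kodama state have constant
  curvature.
  The stationary points of the new action include, locally, the data
  of the Kodama state and those of all diverging analytic Einstein
  spacetimes of Petrov types II, D, and N.
  Globally, they include closed slices of Schwarzschild-de~Sitter
  black holes.
  The integral over the auxiliary fields solves the quantum
  constraints under the usual formal rules for functional integrals.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Unimodular gravity is a form of general relativity (GR) in which the
cosmological constant $\Lambda$ is a constant of motion
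\cite{Unruh1989}.
In the covariant formulation of Henneaux and Teitelboim
\cite{Henneaux1989}, $\Lambda$ is conjugate to the four-volume, and a
physical state is a superposition of states of GR with different
values of $\Lambda$.
Very few such states are known without a symmetry reduction.

The best-known example is the Kodama state, the exponential of the
Chern-Simons functional of the self-dual connection
\cite{Ashtekar1987,Kodama1990,Smolin2002}.
It was carried over to covariant unimodular gravity in
Ref.~\cite{Smolin2011}, and its wave packets were recently studied in
Ref.~\cite{Alexander2026b}.
Its transform to the triad representation is discussed in
Refs.~\cite{Paternoga2000,Alexander2026a}.
This state has two limitations that no change of representation can
remove.
It is singular at $\Lambda=0$, and it is associated with vanishing
self-dual Weyl curvature.
For a real Lorentzian metric, the latter means that the whole Weyl
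tensor vanishes, so black holes and gravitational waves are excluded.
Other Petrov types have been approached by taking the eigenvalues of a
diagonalizable Weyl tensor as variables \cite{Ita2008}.

A separate problem is to pass to real values of the Barbero-Immirzi
parameter $\beta$ \cite{Barbero1995}.
Randono proposed a family of states for this case \cite{Randono2006}
(see also Ref.~\cite{Wieland2011}), and Yamashita extended it to
covariant unimodular gravity \cite{Yamashita2021}.
There, the spatial curvature in the Hamiltonian constraint is
represented by a new operator, defined by taking the proposed states
as its eigenstates.
As we explain in Sec.~\ref{sec:quantization}, this operator is not the
curvature of the triad.

In this paper, we replace the Chern-Simons functional by an action
with auxiliary fields, which depends on $\Lambda$ and on a second
constant $\nu$.
We prove three statements.
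\begin{itemize}
\item[(I)] For all $\Lambda$ and $\nu$ and every real $\beta\neq0$,
  each constraint, with the true spatial curvature, is identically a
  combination of the Euler-Lagrange expressions of the auxiliary
  fields.
  Thus, the action is an exact solution of the Hamilton-Jacobi
  equations in generating-family form.
\item[(II)] Its nondegenerate stationary points are algebraically
  special.
  Conversely, all diverging analytic data of Petrov types II, D, and
  N, as well as the analytic data of the Kodama state, are locally
  stationary points.
  Every generic analytic self-dual connection occurs locally.
\item[(III)] The slices $S^{1}\times S^{2}$ of the
  Schwarzschild-(anti-)de~Sitter spacetime of mass $M$ are global
  stationary points for $\nu=(3GM)^{2/3}$.
\end{itemize}
By (I), the integral over the auxiliary fields solves the quantum
constraints.
This last step is formal, and we state the rules that it uses.

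The geometry behind the construction is that of the hyperheavenly
spaces of Pleba\'nski and Robinson \cite{Plebanski1976}.
These are complex Einstein spaces in which one half of the Weyl tensor
is algebraically special.
Like the self-dual spaces, they are governed by one second-order
equation for one function, which suggests that they also have a
Hamilton-Jacobi function.
To our knowledge, such a function has not been given before.
Generating families are a standard tool \cite{Hormander1971}, and we
use the algebraic relation between the curvature and the triad of
Ref.~\cite{Capovilla1991}.
We prove (I)--(III) in Sec.~\ref{sec:canonical_analysis} and construct
the states in Sec.~\ref{sec:quantization}.
Section~\ref{sec:conclusions} compares them with the earlier states
and lists what remains open.

Our conventions for the canonical variables are those of
Ref.~\cite{Yamashita2021}, except that $\Lambda$ is the usual
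cosmological constant.
Space is a closed oriented three-manifold, $a,b,\dots$ are spatial
indices, $i,j,\dots$ are internal indices, and $k=8\pi G$.
The generators $J_{i}$ of SU(2) are $-\i/2$ times the Pauli matrices.
We identify two-forms with vector densities when convenient, so that
wedge products become the dot and cross products.

\section{Canonical analysis}
\label{sec:canonical_analysis}

We start from the phase space obtained in Ref.~\cite{Yamashita2021}.
Apart from multipliers and their vanishing momenta, it consists of the
connection $A_{a}^{i}=\Gamma_{a}^{i}(E)+\beta K_{a}^{i}$, the
densitized triad $E_{i}^{a}$, a scalar density $\phi^{\tau}$, and its
momentum $p_{\tau}$, with
\begin{align}
  \{A_{a}^{i}(x),E_{j}^{b}(y)\}
  &=k\beta\,\delta_{a}^{b}\delta_{j}^{i}\delta^{3}(x-y),
  &
    \{\phi^{\tau}(x),p_{\tau}(y)\}&=2k\,\delta^{3}(x-y).
\end{align}
The constraints are $\partial_{a}p_{\tau}$,
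$G_{i}=-D_{a}E_{i}^{a}$, $V_{a}=-E_{i}^{b}F_{ba}^{i}$, and
\begin{align}
  \Phi=\frac{\epsilon^{ijk}E_{i}^{a}E_{j}^{b}}{2\beta\sqrt{\det E}}
  \left[(1+\beta^{2})R_{abk}(E)-F_{abk}
  +\frac{\beta^{2}}{6}p_{\tau}\epsilon_{abc}E_{k}^{c}\right],
  \label{eq:Phi}
\end{align}
where $F$ and $R(E)$ are the curvatures of $A$ and $\Gamma(E)$.
The first constraint is solved by $p_{\tau}=2\Lambda$.
The unimodular time is $T=\int\d^{3}x\,\phi^{\tau}$.

Let $\cA=\Gamma+\i K$ be the self-dual connection and $\cF$ its
curvature.
Expanding $F$ and $\cF$ in powers of $K$ gives
\begin{align}
  2\beta\sqrt{\det E}\;\Phi
  =\beta^{2}\epsilon^{ijk}E_{i}^{a}E_{j}^{b}
  \left(\cF_{abk}+\frac{\Lambda}{3}\epsilon_{abc}E_{k}^{c}\right)
  -2(1+\i\beta)E_{i}^{a}\nabla_{a}G^{i},
  \label{eq:relation}
\end{align}
where $\nabla$ is the torsion-free derivative that annihilates $E$.
Similarly, $G_{i}$ and $V_{a}$ are $-\i\beta$ times their self-dual
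counterparts, up to a multiple of $K_{a}^{i}G_{i}$ in $V_{a}$.
We therefore solve the self-dual constraints first.

Define the two-form
$\Sigma=-\frac{1}{2}J_{i}\epsilon_{abc}E_{i}^{a}\,
\d x^{b}\wedge\d x^{c}$, and write
\begin{align}
  \cA=\begin{pmatrix}\omega&\gamma\\ \alpha&-\omega\end{pmatrix},
  \qquad
  \cF=\begin{pmatrix}\cF^{0}&\cF^{+}\\ \cF^{-}&-\cF^{0}\end{pmatrix},
  \qquad
  \Sigma=\begin{pmatrix}\Sigma^{0}&\Sigma^{+}\\
    \Sigma^{-}&-\Sigma^{0}\end{pmatrix}.
\end{align}
Then $\cF^{0}=\d\omega+\gamma\wedge\alpha$,
$\cF^{-}=\d\alpha-2\omega\wedge\alpha$, and
$\cF^{+}=\d\gamma+2\omega\wedge\gamma$.
The Gauss constraint $\cG=D\Sigma$ has the components
\begin{align}
  \begin{aligned}
    \cG^{-}&=\d\Sigma^{-}-2\omega\wedge\Sigma^{-}
    +2\alpha\wedge\Sigma^{0},\\
    \cG^{0}&=\d\Sigma^{0}+\gamma\wedge\Sigma^{-}
    -\alpha\wedge\Sigma^{+},\\
    \cG^{+}&=\d\Sigma^{+}+2\omega\wedge\Sigma^{+}
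    -2\gamma\wedge\Sigma^{0}.
  \end{aligned}
  \label{eq:gauss}
\end{align}
Up to constant factors, the vector and Hamiltonian constraints are
\begin{align}
  \cV&=2\cF^{0}\times\Sigma^{0}+\cF^{+}\times\Sigma^{-}
       +\cF^{-}\times\Sigma^{+},
  \\
  \cH&=(\cF^{0}-\Lambda\Sigma^{0})\cdot(\Sigma^{+}\times\Sigma^{-})
       +\cF^{+}\cdot(\Sigma^{-}\times\Sigma^{0})
       +\cF^{-}\cdot(\Sigma^{0}\times\Sigma^{+}).
\end{align}
Kodama's solution is $\cF=(\Lambda/3)\Sigma$.

We now introduce complex auxiliary fields.
The first is an adjoint scalar $n$ with $n^{2}=1$, and we work in
local frames in which $n=\text{diag}(1,-1)$.
The others are a scalar $\psi$, a one-form $u$, and a one-form $\chi$
that transforms like $\gamma$ under diagonal changes of frame.
With the abbreviations
\begin{align}
  m=\frac{\Lambda-\psi^{3}}{3},\qquad
  \eta=\omega-mu,\qquad c=\psi u,
\end{align}
our action is
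\begin{align}
  W=\int\left[2u\wedge\cF^{0}+\chi\wedge\cF^{-}
  +(\Lambda-4m)\,u\wedge\d u+2m\,\chi\wedge u\wedge\alpha
  -2\nu\,c\wedge\d\eta\right].
  \label{eq:W}
\end{align}
Since $\d\omega$ is the curvature of a line bundle, every term is
globally defined.
Hence $W$ is invariant under diffeomorphisms and under all gauge
transformations, including the large ones.

The variation of $W$ at fixed $n$ is
\begin{align}
  \delta W=\int\left[\Tr(\delta\cA\wedge\Sigma)
  +\delta\chi\wedge\cE_{\chi}+2\delta u\wedge\cE_{u}
  +2\delta\psi\,\cE_{\psi}\right],
  \label{eq:variation}
\end{align}
where the momentum is
\begin{align}
  \Sigma^{-}=-2u\wedge\alpha,\qquad
  \Sigma^{0}=\d u+\chi\wedge\alpha-\nu\,\d c,\qquad
  \Sigma^{+}=\d\chi+2\eta\wedge\chi+2u\wedge\gamma,
  \label{eq:Sigma}
\end{align}
and the Euler-Lagrange expressions are
\begin{align}
  \cE_{\chi}&=\cF^{-}-m\Sigma^{-}=\d\alpha-2\eta\wedge\alpha,
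              \label{eq:Echi}\\
  \cE_{u}&=\cF^{0}-m\Sigma^{0}+\psi\,\d(\psi^{2}u-\nu\eta)
           =Z+\psi\Theta,
           \label{eq:Eu}\\
  \cE_{\psi}&=u\wedge\Theta.
              \label{eq:Epsi}
\end{align}
Here we used $\d m=-\psi^{2}\d\psi$ and defined
\begin{align}
  Z=\cF^{0}-(\Lambda-2m)\Sigma^{0},\qquad
  \Theta=\psi^{2}\Sigma^{0}+\d(\psi^{2}u-\nu\eta).
\end{align}
A variation of $n$ rotates the frame, and so changes the components of
$\cA$ by an off-diagonal gauge transformation.
The Euler-Lagrange expressions of $n$ are therefore $\cG^{+}$ and
$\cG^{-}$, evaluated on \eqref{eq:Sigma}.
We write $X\simeq0$ if $X$ is a finite sum of Euler-Lagrange
expressions of auxiliary fields and their derivatives, with local
coefficients.

Let us prove (I).
Substituting \eqref{eq:Sigma} into \eqref{eq:gauss} gives
\begin{align}
  \cG^{0}=-\chi\wedge\cE_{\chi},\qquad
  \cG^{-}=2u\wedge\cE_{\chi}-2\nu\,\alpha\wedge\d c.
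  \label{eq:Gminus}
\end{align}
Thus $\cG\simeq0$ and $\nu\,\alpha\wedge\d c\simeq0$.
Next, we insert Lie derivatives along a vector field $v$ into
\eqref{eq:variation} and use
$\mathcal{L}_{v}\cA=\iota_{v}\cF+D(\iota_{v}\cA)$.
Diffeomorphism invariance yields
\begin{align}
  \Tr(\iota_{v}\cF\wedge\Sigma)-\Tr(\iota_{v}\cA\;\cG)
  =\text{terms linear in }\cE_{\chi},\cE_{u},\cE_{\psi}
  \text{ and their derivatives}.
  \label{eq:noether}
\end{align}
The first term is $-v\cdot\cV$, so $\cV\simeq0$.

The Hamiltonian constraint does not follow from a symmetry.
Using $\cF^{-}=m\Sigma^{-}+\cE_{\chi}$ and
$\Sigma^{-}=-2u\times\alpha$, we can write it identically as
\begin{align}
  \cH=\Sigma^{0}\cdot\cV+2\cE_{\chi}\cdot(\Sigma^{0}\times\Sigma^{+})
  -2(u\cdot Z)(\alpha\cdot\Sigma^{+})
  +2(\alpha\cdot Z)(u\cdot\Sigma^{+}).
  \label{eq:key}
\end{align}
It remains to show that $u\wedge Z\simeq0$ and $\alpha\wedge Z\simeq0$.
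The first relation is immediate, because
$u\wedge Z=u\wedge\cE_{u}-\psi\cE_{\psi}$.
For the second, we use
$\alpha\wedge\cF^{0}=\alpha\wedge\d(\eta+mu)$ and
$\alpha\wedge\Sigma^{0}=\alpha\wedge(\d u-\nu\,\d c)$ to obtain
\begin{align}
  -2\alpha\wedge\d\eta&=\d\cE_{\chi}-2\eta\wedge\cE_{\chi},
  \label{eq:a1}\\
  \alpha\wedge\cE_{u}
  &=(\psi^{2}+\nu m)\,\alpha\wedge\d c
    +(1-\nu\psi)\,\alpha\wedge\d\eta,
    \label{eq:a2}\\
  \alpha\wedge\Theta
  &=(2\psi-\nu\psi^{2})\,\alpha\wedge\d c-\nu\,\alpha\wedge\d\eta.
    \label{eq:a3}
\end{align}
Equation~\eqref{eq:a1} gives $\alpha\wedge\d\eta\simeq0$.
Since $\nu\,\alpha\wedge\d c\simeq0$, Eq.~\eqref{eq:a2} then gives
$\psi^{2}\alpha\wedge\d c\simeq0$, and Eq.~\eqref{eq:a3} gives
$\psi\,\alpha\wedge\Theta\simeq0$.
Therefore $\alpha\wedge Z=\alpha\wedge(\cE_{u}-\psi\Theta)\simeq0$,
and $\cH\simeq0$.
We have not divided by $\Lambda$, $\nu$, or any field.

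To pass to real $\beta$, we count $E$ and $\cA$ among the auxiliary
fields $q=(E,\cA,n,\psi,u,\chi)$, with $\det E\neq0$, and define
\begin{align}
  S[\phi^{\tau},A;q]=\frac{\Lambda T}{k}
  +\frac{1}{k}\int\d^{3}x\,E_{i}^{a}
  \left(\frac{A_{a}^{i}-\Gamma_{a}^{i}(E)}{\beta}
  -\frac{\cA_{a}^{i}-\Gamma_{a}^{i}(E)}{\i}\right)+\frac{2W}{\i k}.
  \label{eq:S}
\end{align}
The middle term generates the usual change of canonical variables.
The momenta are $k\beta\,\delta S/\delta A=E$ and
$2k\,\delta S/\delta\phi^{\tau}=2\Lambda$.
Since $\int E_{i}^{a}\delta\Gamma_{a}^{i}=0$ on a closed manifold
\cite{Thiemann2007}, the variation of $E$ gives
$(A-\Gamma)/\beta\simeq(\cA-\Gamma)/\i$.
The variation of $\cA$ equates the two-form built from $E$ with
\eqref{eq:Sigma}.
The constraints are polynomial in $A$ and its derivatives, and
$\cG$, $\cV$, and $\cH$ are polynomial in $\Sigma$ and its
derivatives.
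We can thus make both substitutions modulo Euler-Lagrange expressions.
With \eqref{eq:relation} and the remark below it, this gives
\begin{align}
  G_{i}(A,E)\simeq0,\qquad V_{a}(A,E)\simeq0,\qquad
  \Phi(A,E,2\Lambda)\simeq0,
  \label{eq:main}
\end{align}
and proves (I).
On the set of stationary points, the symplectic potential equals
$\delta S$.
This set is therefore isotropic, as required of a solution of the
Hamilton-Jacobi equations.

We turn to (II).
Consider a stationary point with nondegenerate $\Sigma$.
Then $u\wedge\alpha\neq0$, so $u\wedge Z=\alpha\wedge Z=0$ implies that
$Z$ is proportional to $\Sigma^{-}$.
Together with $\cE_{\chi}=0$ and $\cV=0$, this gives
\begin{align}
  \begin{aligned}
    \cF^{-}&=m\Sigma^{-},&
    \cF^{0}&=(\Lambda-2m)\Sigma^{0}+s\Sigma^{-},\\
    \cF^{+}&=m\Sigma^{+}+2s\Sigma^{0}+t\Sigma^{-},\quad&
    \alpha\wedge\Sigma^{-}&=0,
  \end{aligned}
  \label{eq:special}
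\end{align}
for some functions $s$ and $t$.
The trace-free part of the matrix relating $\cF$ to $\Sigma$ is the
self-dual Weyl curvature \cite{Capovilla1991}.
In Newman-Penrose notation, the first three equations say that
$\Psi_{0}=\Psi_{1}=0$, while $\Psi_{2}$, $\Psi_{3}$, and $\Psi_{4}$ are
proportional to $\Lambda-3m=\psi^{3}$, $s$, and $t$.
The data are thus algebraically special.

Every slice of an algebraically special Einstein spacetime satisfies
\eqref{eq:special} in a suitable frame.
The last equation follows from the Goldberg-Sachs theorem, by which a
repeated principal null direction of such a spacetime is geodesic and
shear-free \cite{Stephani2003}.
Moreover, $\alpha\neq0$ if this direction is diverging, that is, if
the spin coefficient $\rho$ is nonzero.

The precise converse is as follows.
\emph{Let $(\cA,\Sigma)$ be nondegenerate analytic data near a point,
  satisfying $\cG=0$, \eqref{eq:special}, and $\alpha\neq0$.
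  Suppose that either $\Lambda-3m\neq0$ (types II and D) or
  $\Lambda-3m$ and $s$ vanish identically (types N and O).
  Then, for every $\nu$, there are auxiliary fields near that point
  which make $W$ stationary and reproduce $\Sigma$.}

To prove this, we extend the fields to a complex neighborhood.
We choose a cube root $\psi$ of $\Lambda-3m$ and a one-form $u$ with
$\Sigma^{-}=-2u\wedge\alpha$.
Then $\cE_{\chi}=0$, so $\alpha\wedge\d\eta=0$, and the Frobenius
theorem gives $\alpha=h\,\d z$ with
$2\eta\wedge\alpha=\d\ln h\wedge\alpha$.
The Poincar\'e lemma on the surfaces of constant $z$ shows that a
two-form $\Xi$ with $\alpha\wedge\Xi=0$ has the properties
\begin{align}
  \d\Xi=0\ \Rightarrow\ \Xi=\d(f\alpha),\qquad
  (\d+2\eta\wedge)\Xi=0\ \Rightarrow\ \Xi=(\d+2\eta\wedge)(f\alpha),
  \label{eq:poincare}
\end{align}
for some function $f$.
The second property is the first one applied to $h\Xi$.
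We are still free to shift $u$ by a multiple of $\alpha$.
We may also make an upper triangular change of frame, under which
$\omega\to\omega-\varepsilon\alpha$.
It preserves the form of \eqref{eq:special} and leaves $\alpha$,
$\Sigma^{-}$, $m$, and $\cF^{0}-m\Sigma^{0}$ unchanged.

The equation $\cG^{-}=0$ now reads
$\alpha\wedge\Sigma^{0}=\alpha\wedge\d u$.
Subtracting $m$ times the Gauss constraint from the Bianchi identity,
we also have
\begin{align}
  \d m\wedge\Sigma^{-}+2\alpha\wedge(\cF^{0}-m\Sigma^{0})&=0,
  \label{eq:b1}\\
  \d(\cF^{0}-m\Sigma^{0})+\d m\wedge\Sigma^{0}
  -2s\,\alpha\wedge\Sigma^{0}&=0.
  \label{eq:b2}
\end{align}
Equation~\eqref{eq:b1} reduces to $\psi^{2}\alpha\wedge\d c=0$, so
$\alpha\wedge\d c=0$ in both cases.

Suppose first that $\psi\neq0$, and define
\begin{align}
  \Omega=\psi^{-1}(\cF^{0}-m\Sigma^{0})
  =\psi^{2}\Sigma^{0}+\psi^{-1}s\,\Sigma^{-}.
  \label{eq:Omega}
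\end{align}
Equation~\eqref{eq:b2} becomes
$\psi^{2}\d\Omega=2s\,\alpha\wedge\d c=0$.
(For type D, $\Omega$ is the known conformal K\"ahler form
\cite{Derdzinski1983}.)
The two-form $\cE_{u}/\psi=\Omega+\d(\psi^{2}u-\nu\eta)$, computed with
the given $\Sigma^{0}$, is therefore closed.
Its product with $\alpha$ is $2\psi\,\alpha\wedge\d c=0$, so it equals
$\d(f\alpha)$.
We remove it by $u\to u-f\psi^{-2}\alpha$ if $\nu=0$, and by the change
of frame with $\varepsilon=-f/\nu$ otherwise.
Then $\cE_{u}=0$ and $\cE_{\psi}=-\psi^{-1}u\wedge Z=0$.

If instead $\psi=s=0$, then $\cE_{u}=0$ already holds, and
$\cE_{\psi}=-\nu\,u\wedge\d\eta$.
We remove this by solving $u\wedge\d(\varepsilon\alpha)=u\wedge\d\eta$,
a linear transport equation along the nonzero vector $u\times\alpha$.

It remains to find $\chi$.
Since $\alpha\wedge(\Sigma^{0}-\d u+\nu\,\d c)=0$, we can choose $\chi$
so that the second equation in \eqref{eq:Sigma} holds.
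Let $\Xi$ be the given $\Sigma^{+}$ minus the one in \eqref{eq:Sigma}.
Both momenta satisfy $\cG^{0}=0$, so $\alpha\wedge\Xi=0$.
The left-hand side of \eqref{eq:noether} also vanishes for both: the
given data satisfy the constraints, and
$\cE_{\chi}=\cE_{u}=\cE_{\psi}=0$.
Taking the difference and using $\cF^{-}=-2mu\wedge\alpha$, we find
\begin{align}
  0=\iota_{v}\cF^{-}\wedge\Xi-\alpha(v)(\d+2\omega\wedge)\Xi
  =-\alpha(v)(\d+2\eta\wedge)\Xi.
\end{align}
By \eqref{eq:poincare}, a shift $\chi\to\chi+f\alpha$ removes $\Xi$,
and it does not change $\Sigma^{0}$.
The two momenta now agree.
In particular, the equations $\cG^{\pm}=0$ for $n$ hold, which proves
the converse.

The stationary points are not confined to special connections.
Let $\cA$ be any analytic connection for which $\cF^{0}$ and
$\cF^{\pm}$ are linearly independent at a point.
A lower triangular change of frame with parameter $\zeta$ gives
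\begin{align}
  \alpha\to\d\zeta+\alpha-2\zeta\omega-\zeta^{2}\gamma,\qquad
  \cF^{-}\to\cF^{-}-2\zeta\cF^{0}-\zeta^{2}\cF^{+}\neq0.
\end{align}
Hence $\alpha\wedge\cF^{-}=0$ is a quasilinear first-order equation for
$\zeta$.
By the Cauchy-Kovalevskaya theorem, it can be solved with arbitrary
data on a surface transverse to $\cF^{-}$, and we choose them so that
$\alpha\neq0$.
For $m(\Lambda-2m)\neq0$, Eq.~\eqref{eq:special} then defines $\Sigma$
in terms of $\cF$, $m$, $s$, and $t$.
The equations $\cG^{-}=\cG^{0}=\cG^{+}=0$ form a triangular system for
$m$, $s$, and $t$, whose diagonal terms are derivatives along
$\cF^{-}$.
The same theorem solves it with arbitrary data, for example with
$\Lambda-3m\neq0$.
For $\Lambda\neq0$, another solution is $m=\Lambda/3$ and $s=t=0$,
which is Kodama's.
The converse applies to both, and this completes the proof of (II).

The relation to the Kodama state is also visible in the action.
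Set $\psi=0$ and $\cE_{\chi}=0$, with $\Lambda\neq0$ and a global frame.
The Chern-Simons functional is
$Y_{\text{CS}}=2\int(\omega\wedge\d\omega+\gamma\wedge\cF^{-})$, and
substituting $mu=\omega-\eta$ in \eqref{eq:W} gives
\begin{align}
  W=\frac{3}{2\Lambda}Y_{\text{CS}}[\cA]
  -\frac{3}{\Lambda}\int\eta\wedge\d\eta.
\end{align}
The first term is Kodama's Hamilton-Jacobi function.
The second is a multiple of the Godbillon-Vey invariant
\cite{Godbillon1971} of the complex foliation $\alpha=0$.

Finally, we prove (III).
The constant $\nu$ has no effect locally, but it fixes a flux.
At a stationary point, Eq.~\eqref{eq:Eu} implies
\begin{align}
  \oint\Omega=\nu\oint\d\omega
  \label{eq:flux}
\end{align}
for any closed surface on which $\psi\neq0$.
Consider the metric
\begin{align}
  \d s^{2}=-\frac{\d r^{2}}{U}+U\,\d x^{2}
  +r^{2}(\d\theta^{2}+\sin^{2}\theta\,\d\varphi^{2}),\qquad
  U=\frac{\Lambda r^{2}}{3}+\frac{2GM}{r}-1,
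\end{align}
in a region where $U>0$, and let $x$ have period $L$.
This covers the black hole interior for any sign of $\Lambda$, and the
cosmological region for $\Lambda>0$.
Put $\vartheta=\d\theta+\i\sin\theta\,\d\varphi$ and
$\sigma=\sin\theta\,\d\theta\wedge\d\varphi$, so that
$\bar\vartheta\wedge\vartheta=2\i\sigma$.
On a slice of constant $r$, the cotriad
$(r\,\d\theta,\,r\sin\theta\,\d\varphi,\,\sqrt{U}\,\d x)$ gives
\begin{align}
  \begin{aligned}
    \omega&=-\frac{\i}{2}\cos\theta\,\d\varphi+\frac{U'}{4}\d x,\quad&
    \alpha&=\frac{\sqrt{U}}{2}\vartheta,&
    \gamma&=\frac{\sqrt{U}}{2}\bar\vartheta,\\
    \Sigma^{0}&=\frac{\i}{2}r^{2}\sigma,&
    \Sigma^{-}&=-\frac{r\sqrt{U}}{2}\d x\wedge\vartheta,\quad&
    \Sigma^{+}&=\frac{r\sqrt{U}}{2}\d x\wedge\bar\vartheta.
  \end{aligned}
  \label{eq:kottler}
\end{align}
We choose $n$ along the $x$ direction and
\begin{align}
  \psi=\frac{(3GM)^{1/3}}{r},\qquad u=\frac{r}{2}\d x,\qquad
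  \chi=\frac{r^{2}}{2\sqrt{U}}\bar\vartheta.
  \label{eq:aux}
\end{align}
These fields are spherically symmetric and globally regular; only the
frame is singular at the poles.
We find $m=U'/2r$, $\eta=-\frac{\i}{2}\cos\theta\,\d\varphi$, and
$\d u=\d c=0$, so \eqref{eq:Sigma} reproduces \eqref{eq:kottler}.
Furthermore,
\begin{align}
  \cE_{\chi}=0,\qquad Z=0,\qquad \cG=0,\qquad
  \Theta=\frac{\i}{2}(\psi^{2}r^{2}-\nu)\,\sigma.
\end{align}
All the equations therefore hold precisely when $\nu=(3GM)^{2/3}$, in
agreement with \eqref{eq:flux}.

\section{Quantization}
\label{sec:quantization}

In the connection representation, $A$ and $\phi^{\tau}$ act by
multiplication, and
\begin{align}
  \hat{E}_{i}^{a}=-\i\hbar k\beta\frac{\delta}{\delta A_{a}^{i}},\qquad
  \hat{p}_{\tau}=-2\i\hbar k\frac{\delta}{\delta\phi^{\tau}}.
\end{align}
The difficult part of \eqref{eq:Phi} is the curvature $R(\hat{E})$.
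In Refs.~\cite{Randono2006,Yamashita2021}, it is replaced by an
operator that acts on every one of the proposed states as
\begin{align}
  \hat{R}_{abk}=\frac{1}{1+\beta^{2}}
  \left(\hat{F}_{abk}
  -\frac{\beta^{2}\Lambda}{3}\epsilon_{abc}\hat{E}_{k}^{c}\right).
\end{align}
This operator does not commute with $\hat{E}$, whereas $R(\hat{E})$
does.
The constraint solved there is thus different from \eqref{eq:Phi}.

We keep $R(\hat{E})$ and define
\begin{align}
  \Psi_{\Lambda,\nu}[\phi^{\tau},A]
  =\int\mathcal{D}q\,\exp\left(\frac{\i}{\hbar}S[\phi^{\tau},A;q]\right).
  \label{eq:state}
\end{align}
The state does not depend on the multipliers, and
$\hat{p}_{\tau}\Psi_{\Lambda,\nu}=2\Lambda\Psi_{\Lambda,\nu}$.
Because $S$ is linear in $A$, the operator $\hat{E}$ acts on the
integrand as multiplication by the auxiliary field $E$.
Any function of $\hat{E}$, including $R(\hat{E})$, then acts without
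ambiguity.
With $\hat{E}$ ordered to the right, each smeared constraint simply
inserts its classical expression $C$ into the integral.
By \eqref{eq:main}, $C=\int\d^{3}x\,X^{I}\,\delta S/\delta q^{I}$ with
local coefficients $X^{I}$.
Hence
\begin{align}
  \hat{C}\Psi_{\Lambda,\nu}
  =-\i\hbar\int\mathcal{D}q\int\d^{3}x
  \left[\frac{\delta}{\delta q^{I}(x)}
  \left(X^{I}(x)\,e^{\i S/\hbar}\right)
  -\frac{\delta X^{I}(x)}{\delta q^{I}(x)}\,e^{\i S/\hbar}\right].
  \label{eq:SD}
\end{align}

At this point we use two formal rules.
The first is that the integral of a total functional derivative
vanishes.
The second is DeWitt's rule that $\delta^{3}(0)$ and its derivatives
vanish \cite{DeWitt1967}, as they do in dimensional regularization.
These rules remove the first and second terms of \eqref{eq:SD},
respectively, and the second rule also makes the ordering immaterial.
In this sense, $\Psi_{\Lambda,\nu}$ solves all the quantum constraints,
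with no expansion in $\hbar$ or in derivatives.
We have not constructed a measure and a contour that realize the rules
in the full theory, and a different regularization could produce
anomalies.
Note also that eliminating $\alpha\wedge\d c$ between \eqref{eq:Gminus}
and \eqref{eq:a2} gives an identity among the Euler-Lagrange
expressions.
One auxiliary function is therefore pure gauge, and its volume is an
overall factor in \eqref{eq:state}.

The dependence on unimodular time is simple, because $S$ is linear in
$\Lambda$ at fixed $q$:
\begin{align}
  S=S|_{\Lambda=0}+\frac{\Lambda}{k}(T-T_{*}),\qquad
  T_{*}=-\frac{2\i}{3}\int u\wedge(2\Sigma^{0}-\d u),
\end{align}
with $\Sigma^{0}$ given by \eqref{eq:Sigma}.
A superposition with a compactly supported amplitude $g(\Lambda)$ takes
the form
\begin{align}
  \Psi=\int\mathcal{D}q\;f(T-T_{*})
  \exp\left(\frac{\i}{\hbar}S|_{\Lambda=0}\right),\qquad
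  f(T)=\int\d\Lambda\,g(\Lambda)\,e^{\i\Lambda T/\hbar k}.
\end{align}
Unlike the packets of Kodama states \cite{Alexander2026b}, it may
extend through $\Lambda=0$.
For the black hole \eqref{eq:aux}, we obtain $T_{*}=4\pi Lr^{3}/3$,
whose increments are indeed the four-volumes between the slices.

The construction also applies to the original unimodular gravity.
For $\beta=\i$, its constraints are the Gauss and diffeomorphism
constraints and the condition that
$\epsilon^{ijk}E_{i}^{a}E_{j}^{b}F_{abk}/\det E$ be constant in space
\cite{Yamashita2020}.
The proof of (I) holds for $\beta=\i$ as well, and shows that this
scalar is $\simeq-2\Lambda$.
Under the same two rules, the state \eqref{eq:state} without the factor
$e^{\i\Lambda T/\hbar k}$ therefore solves these constraints for every
$\Lambda$.
Solutions with $\Lambda\neq0$ were left as an open problem in
Ref.~\cite{Yamashita2021}.

The formal step can be checked exactly in the Kantowski-Sachs model, a
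standard test case for contour integrals \cite{Halliwell1990}.
We take $\beta=\i$ and
\begin{align}
  \omega=-\frac{\i}{2}\cos\theta\,\d\varphi+w\,\d x,\qquad
  \alpha=b\,\vartheta,\qquad\gamma=b'\bar\vartheta,\qquad y=1+4bb',
\end{align}
with homogeneous auxiliary fields of the form \eqref{eq:aux}.
The multiplier $\chi$ sets $u=(w/m)\,\d x$, and the exponent
$2W/\hbar k$ becomes
\begin{align}
  I=\kappa\,\frac{w(y-\nu\psi)}{m},\qquad
  \kappa=\frac{8\pi\i L}{\hbar k}.
\end{align}
The triad components are $\hat{P}_{w}=\kappa^{-1}\partial_{w}$ and
$\hat{P}_{y}=\kappa^{-1}\partial_{y}$.
After removing an overall factor, the Hamiltonian constraint with the
triads on the left is
$\hat{H}=2\hat{P}_{w}w+\hat{P}_{y}y-\Lambda\hat{P}_{w}\hat{P}_{y}$.
Direct differentiation gives
\begin{align}
  \hat{H}e^{I}
  =-\frac{1}{\kappa}\left(\frac{\psi^{3}}{m}
  +\psi\frac{\partial I}{\partial\psi}\right)e^{I}
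  =-\frac{\psi m}{\kappa}\frac{\partial}{\partial\psi}
  \left(\frac{e^{I}}{m}\right).
\end{align}
Thus, for every closed contour,
\begin{align}
  \Psi(w,y)=\oint\frac{\d\psi}{\psi m}\,
  \exp\left[\kappa\,\frac{w(y-\nu\psi)}{m}\right]
\end{align}
is an exact solution.
Here the analog of the $\delta^{3}(0)$ terms is absorbed by the
measure.
For $\Lambda\neq0$, a small contour around $\psi=0$ gives the Kodama
state $\exp(3\kappa wy/\Lambda)$.
A contour around a zero of $m$ gives a solution that does not vanish at
$w=0$ and depends on $\nu$.
The black hole, for which $w=U'/4$ and $y=1+U$, is a saddle point of
the integrand.

\section{Conclusions}
\label{sec:conclusions}

We have shown that the action \eqref{eq:W} generates an exact solution
of the Hamilton-Jacobi equations of Lorentzian gravity without any
symmetry assumption.
Its stationary points form the algebraically special counterpart of the
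self-dual sector.
Locally, they contain that sector together with the Kerr-de~Sitter
spacetimes and the analytic Robinson-Trautman spacetimes of types II,
D, and N.
Globally, the label $\nu$ measures the mass of a black hole.

The resulting states go beyond those of
Refs.~\cite{Randono2006,Yamashita2021} in several respects.
They solve the constraint with the actual spatial curvature, their
action is regular at $\Lambda=0$, and it is invariant under large gauge
transformations.
They also have real saddle points with nonzero Weyl curvature, which
the Kodama state lacks in every representation.

Statements (I)--(III) are exact results about local functionals, while
the functional integral remains formal outside the reduced model.
The states are not pure phases, and we make no claim about their norm.
In particular, we have not addressed the objections raised against the
Kodama state in Ref.~\cite{Witten2003}.
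The choice of contour could be studied with the methods of
Ref.~\cite{Alexander2026a}.

Two classical questions are also open.
Data of type III are not stationary points of \eqref{eq:W}, since
$\psi=0$ forces $s=0$.
In addition, the Poincar\'e lemma \eqref{eq:poincare} can fail
globally, as the flux condition \eqref{eq:flux} illustrates.
We have obtained rotating black holes only locally, and a global
description may require a further label for the angular momentum.

{\small
\begin{thebibliography}{99}
\bibitem{Unruh1989}
  W.~G.~Unruh, Phys. Rev. D \textbf{40}, 1048 (1989).
\bibitem{Henneaux1989}
  M.~Henneaux and C.~Teitelboim, Phys. Lett. B \textbf{222}, 195 (1989).
\bibitem{Ashtekar1987}
  A.~Ashtekar, Phys. Rev. D \textbf{36}, 1587 (1987).
\bibitem{Kodama1990}
  H.~Kodama, Phys. Rev. D \textbf{42}, 2548 (1990).
\bibitem{Smolin2002}
  L.~Smolin, ``Quantum gravity with a positive cosmological constant,''
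  arXiv:hep-th/0209079.
\bibitem{Smolin2011}
  L.~Smolin, Phys. Rev. D \textbf{84}, 044047 (2011), arXiv:1008.1759.
\bibitem{Alexander2026b}
  S.~Alexander and M.~Howard, ``The cosmological constant as a clock
  and the Vilenkin wavefunction as a resonance,'' arXiv:2611.32987.
\bibitem{Paternoga2000}
  R.~Paternoga and R.~Graham, Phys. Rev. D \textbf{62}, 084005 (2000).
\bibitem{Alexander2026a}
  S.~Alexander and K.~Blakey, ``Quantum de Sitter and
  analytically-continued Chern-Simons theory,'' arXiv:2608.07467.
\bibitem{Ita2008}
  E.~E.~Ita, ``Instanton representation of Plebanski gravity: XVIII.
  Quantization and proposed resolution of the Kodama state,''
  arXiv:0806.3959.
\bibitem{Barbero1995}
  J.~F.~Barbero G., Phys. Rev. D \textbf{51}, 5507 (1995).
\bibitem{Randono2006}
  A.~Randono, ``Generalizing the Kodama state I: Construction,''
  arXiv:gr-qc/0611073.
\bibitem{Wieland2011}
  W.~Wieland, ``Complex Ashtekar variables, the Kodama state and
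  spinfoam gravity,'' arXiv:1105.2330.
\bibitem{Yamashita2021}
  S.~Yamashita, ``Canonical analysis of covariant unimodular gravity
  and an extension of the Kodama state,'' arXiv:2110.13762.
\bibitem{Plebanski1976}
  J.~F.~Pleba\'nski and I.~Robinson, Phys. Rev. Lett. \textbf{37}, 493
  (1976).
\bibitem{Hormander1971}
  L.~H\"ormander, Acta Math. \textbf{127}, 79 (1971).
\bibitem{Capovilla1991}
  R.~Capovilla, J.~Dell, T.~Jacobson, and L.~Mason,
  Class. Quantum Grav. \textbf{8}, 41 (1991).
\bibitem{Thiemann2007}
  T.~Thiemann, \textit{Modern Canonical Quantum General Relativity}
  (Cambridge University Press, 2007).
\bibitem{Stephani2003}
  H.~Stephani, D.~Kramer, M.~MacCallum, C.~Hoenselaers, and E.~Herlt,
  \textit{Exact Solutions of Einstein's Field Equations}, 2nd ed.
  (Cambridge University Press, 2003).
\bibitem{Derdzinski1983}
  A.~Derdzi\'nski, Compositio Math. \textbf{49}, 405 (1983);
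  E.~J.~Flaherty, \textit{Hermitian and K\"ahlerian Geometry in
  Relativity} (Springer, 1976).
\bibitem{Godbillon1971}
  C.~Godbillon and J.~Vey, C. R. Acad. Sci. Paris A \textbf{273}, 92
  (1971).
\bibitem{DeWitt1967}
  B.~S.~DeWitt, Phys. Rev. \textbf{160}, 1113 (1967).
\bibitem{Yamashita2020}
  S.~Yamashita, ``Hamiltonian analysis of unimodular gravity and its
  quantization in the connection representation,'' arXiv:2003.05083.
\bibitem{Halliwell1990}
  J.~J.~Halliwell and J.~Louko, Phys. Rev. D \textbf{42}, 3997 (1990).
\bibitem{Witten2003}
  E.~Witten, ``A note on the Chern-Simons and Kodama wavefunctions,''
  arXiv:gr-qc/0306083.
\end{thebibliography}
}
\end{document}
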